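\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PN}{\mathcal{P}\mathbb{N}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDel}{\mathbf{\Delta}}
\newcommand{\bGam}{\mathbf{\Gamma}}
\newcommand{\bLam}{\mathbf{\Lambda}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\alt}{\mathsf{a}}
\newcommand{\loc}{\mathrm{loc}}

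\title{Wadge Hardness in Scott Spaces\\ for All Borel Wadge Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becher and Grigorieff characterized Wadge hardness for iterated differences of open subsets of the Scott domain $\PN$ by alternating decreasing chains. We extend this characterization to every Borel Wadge class. A Borel subset of a quasi-Polish space is hard for a non-self-dual class if and only if its trace on a single chain is hard, and the chain can be taken of one of at most two explicit types. We also determine which of these classes have a Wadge complete set in $\PN$. For those that do, among them all Borel and Hausdorff-Kuratowski classes, the characterization holds for arbitrary subsets of arbitrary spaces. For all the others it fails for some analytic and some coanalytic sets. For $\xi\geq4$, a Borel set is $\bSig^0_\xi$-hard exactly when its trace on some chain is not $\bPi^0_\xi$, and the bound $4$ is optimal.
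\end{abstract}

\section{Introduction}

In the Baire space, Wadge's lemma settles the question of hardness: a Borel set reduces all members of a non-self-dual Wadge class if and only if it lies outside the dual class (Wadge 1984). The lemma is false in the space $\PN$ of sets of natural numbers with the Scott topology. There, a proper difference of $\omega$ open sets need not be complete (Selivanov 2005), and the Wadge order on such differences has infinite antichains and infinite descending sequences (Duparc and Vuilleumier 2020). The Wadge \emph{classes} nevertheless extend to $\PN$, and to all quasi-Polish spaces, as a hierarchy refining the Borel and Hausdorff-Kuratowski hierarchies (Pequignot 2015; Selivanov 2022). It is thus natural to ask which sets are hard for a given class.

Becher and Grigorieff (2015, \S4) answered this for the Hausdorff classes $\bD_\alpha$. A subset $H$ of a continuous domain is hard for $\bD_\alpha(\PN)$ if and only if the domain contains a decreasing chain of length $\alpha+1$ that alternates suitably between $H$ and its complement. This covers the classes below $\bDel^0_2$. Higher up, complete sets are known to exist in the Borel and Hausdorff-Kuratowski classes (Selivanov 2005), and Selivanov (2022) examines when levels of the extended Wadge hierarchy have complete sets. Becher and Grigorieff (2015, \S5) also show that hardness for $\bSig^0_2(\PN)$ forces the existence of certain uncountable alternating chains. We know of no characterization of hardness beyond $\bDel^0_2$.

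In this paper we characterize hardness by chains throughout the Borel Wadge hierarchy. The main result, Theorem~\ref{thm:main}, divides the non-self-dual classes into two kinds. A class of the first kind, which we call \emph{linear}, has a complete set living on a chain. A set is hard for it exactly when it contains a continuous image of this two-coloured chain. A class of the second kind has no complete set in $\PN$ at all. Even so, a Borel set is hard for it exactly when it contains an image of one of two dual coloured chains, and it is then hard for a strictly larger class. Proposition~\ref{p:sharp} shows that, for every class of the second kind, the Borel hypothesis is needed. We do not treat the effective versions of these questions.

The paper is organized as follows. \S\ref{s:prelim} states the results we borrow, chiefly two theorems of Louveau. \S\ref{s:chains} deals with linear classes, including one-to-one hardness and an explicit criterion for $\bSig^0_2$. \S\ref{s:lemma} proves a form of Wadge's lemma for chains, and \S\ref{s:bounded} derives a boundedness theorem from it. \S\ref{s:main} contains the main theorem and the counterexamples.

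\section{Preliminaries}\label{s:prelim}

We write $\Baire$ for the Baire space, $[s]$ for the set of infinite sequences extending a finite sequence $s$, and $\langle\cdot,\cdot\rangle$ for a bijection $\N^2\to\N$. A set $H\subseteq Q$ is \emph{Wadge hard}, or just \emph{hard}, for a family of subsets of a space $P$ if every member of the family is $f^{-1}(H)$ for some continuous $f:P\to Q$. It is \emph{complete} if it also belongs to the family.

\subsection{Spaces}

In any space, $\bSig^0_2$ consists of the countable unions of differences of open sets. For $\xi>2$, $\bSig^0_\xi$ consists of the countable unions of sets in $\bigcup_{\beta<\xi}\bPi^0_\beta$. We write $\bD_\alpha(\bSig^0_\xi)$ for the Hausdorff-Kuratowski classes and $\bD_\alpha$ for $\bD_\alpha(\bSig^0_1)$. The specialization order is denoted by $\sqsubseteq$, and a \emph{chain} is a subset totally ordered by it. Directed complete partial orders (dcpo's) carry the Scott topology. The open sets of a complete chain are the whole chain and the rays $\{y\mid y>x\}$. Every $\omega$-algebraic lattice is a continuous retract of $\PN$ (Scott 1976).

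The \emph{quasi-Polish} spaces are, up to homeomorphism, the $\bPi^0_2$ subspaces of $\PN$. They include the Polish spaces and the $\omega$-continuous domains (de Brecht 2013). We always regard them as subspaces of $\PN$, so that $\sqsubseteq$ is inclusion. If the union of an increasing sequence lies in a difference of open sets, so do almost all its terms. Hence a quasi-Polish space is closed under unions of nonempty chains. Since $\PN$ has the same Borel sets as the Cantor space, ``analytic'' has its usual meaning. The map
\[
\delta:\Baire\to\PN,\qquad \delta(p)=\{n\mid n+1\text{ occurs in }p\},
\]
is a continuous open surjection. We use the same notation $\delta(t)$ for finite sequences $t$.

\begin{fact}[Kechris 1995, 31.1, 29.19, 35.13]\label{f:analytic}
In standard Borel spaces:
\begin{enumerate}
\item A well-founded analytic relation has countable rank.
\item If $A\subseteq X\times Y$ is analytic, so is $\{x\mid A_x\text{ is uncountable}\}$.
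\item An analytic set with countable sections is contained in a Borel set with countable sections.
\end{enumerate}
\end{fact}

\subsection{Operations and Wadge Classes}

An \emph{operation} is a Borel set $B\subseteq\PN$. Its \emph{dual} is $\check B=\PN\setminus B$, and the operations $\emptyset$ and $\PN$ are \emph{trivial}. Applied to a sequence $(A_n)$ of subsets of $X$, it gives the set $\{x\mid\{n\mid x\in A_n\}\in B\}$. Let $\bO_B(X)$ be the family of sets so obtained from open sets $A_n$, and $\bS_B(X)$ the family obtained from $\bSig^0_2$ sets. These classes are closed under continuous preimages, and their members in a subspace are the traces of their members in the whole space. We say that $A$ is \emph{in $\bGam$ on $Y$} if $A\cap Y\in\bGam(Y)$. Finally,
\[
B'\prec B\quad\text{means}\quad \bO_{B'}(\Baire)\subseteq\bO_B(\Baire)\cap\bO_{\check B}(\Baire).
\]

\begin{fact}\label{f:elementary}
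\begin{enumerate}
\item (Gluing) If $X$ is partitioned into countably many $\bSig^0_2$ sets and $A$ is in $\bS_B$ on each, then $A\in\bS_B(X)$. In particular, in a second countable space, a set which is in $\bS_B$ on each of a family of open sets is in $\bS_B$ on their union.
\item For $\xi\geq2$, each of $\bSig^0_\xi$, $\bD_\alpha(\bSig^0_\xi)$ and their duals is $\bS_B$ for an operation $B$ independent of the space.
\item If $B'\prec B$ then $\bS_{B'}(X)\subseteq\bS_B(X)\cap\bS_{\check B}(X)$ for every $X$.
\end{enumerate}
\end{fact}

\begin{proof}
For item 1, take the union over the pieces of the $n$-th argument of $B$. Item 2 follows by induction on $\xi$, composing operations on disjoint infinite sets of indices. For item 3, let $A$ be $B'$ applied to the sets $\bigcup_kF_{n,k}$, where the $F_{n,k}$ are differences of open sets. Define $p:X\to\Baire$ by $p(x)(\langle n,k\rangle)=n+1$ if $x\in F_{n,k}$, and $0$ otherwise. Then $A=p^{-1}(\delta^{-1}(B'))$, and preimages of open sets under $p$ are $\bSig^0_2$. Since $\delta^{-1}(B')\in\bO_B(\Baire)\cap\bO_{\check B}(\Baire)$, the claim follows.
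\end{proof}

A \emph{Borel Wadge class} is the family of continuous preimages, in $\Baire$, of one Borel subset of $\Baire$. Its dual $\check\bGam$ consists of the complements of its members. The next fact gathers results of Wadge, Martin, Monk, Steel and Van Wesep; proofs are in (Carroy, Medini and M\"uller 2022).

\begin{fact}\label{f:wadge}
\begin{enumerate}
\item The non-self-dual Borel Wadge classes are exactly the classes $\bO_B(\Baire)$. They are well-founded under inclusion. If two of them are neither equal nor dual, then one is included both in the other and in its dual.
\item Let $Y$ be zero-dimensional Polish and $E\in\bO_B(Y)\cap\bO_{\check B}(Y)$. Every point of $Y$ has a neighbourhood on which $E$ is in $\bO_{B'}$ for some $B'\prec B$.
\end{enumerate}
\end{fact}

Item 2 comes from the decomposition of a self-dual set into clopen pieces of smaller non-self-dual degree. It passes from $\Baire$ to $Y$ because $Y$ is a retract of $\Baire$.

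For a family $\bGam$ of Borel subsets of $\Baire$ closed under continuous preimages and a quasi-Polish space $P$, put
\[
\bGam(P)=\{A\subseteq P\mid f^{-1}(A)\in\bGam\text{ for every continuous }f:\Baire\to P\}.
\]
This is the extension of Pequignot and Selivanov. The members of $\bGam(P)$ are Borel.

\begin{remark}\label{rk:selfdual}
A continuous map $\Baire\to\PN$ is the same thing as a sequence of open sets. So $A\in\bGam(\PN)$ if and only if $\bO_A(\Baire)\subseteq\bGam$. Hence $\bGam(\PN)$ is the union of the $\bGam'(\PN)$ for $\bGam'\subseteq\bGam$ non-self-dual. Hardness for any $\bGam$ therefore amounts to hardness for non-self-dual classes.
\end{remark}

\subsection{Two Theorems of Louveau}

Let $1\leq\eta<\omega_1$. The class $\mathrm{SD}_\eta(\bDel,\bGam^*)$ of \emph{separated differences} consists of the subsets of $\Baire$ of the form
\[
(A^*\setminus U_{<\eta})\ \cup\bigcup_{\mu<\eta,\ n\in\N}(A_{\mu,n}\cap U_{\mu,n}\setminus U_{<\mu}),
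\qquad\text{where }U_{<\mu}=\bigcup_{\nu<\mu,\ n\in\N}U_{\nu,n}.
\]
Here $A^*\in\bGam^*$, $A_{\mu,n}\in\bDel$, and for each $\mu$ the sets $U_{\mu,n}$ are open and pairwise disjoint.

\begin{fact}[Louveau]\label{f:description}
The non-self-dual Borel Wadge classes are the classes $\bS_B(\Baire)$ and the classes $\mathrm{SD}_\eta(\bDel,\bGam^*)$, where $\bDel=\bigcup_{k\in\N}(\bS_{B_k}(\Baire)\cup\bS_{\check B_k}(\Baire))$ and $\bGam^*\subseteq\bDel$ is a non-self-dual Wadge class.
\end{fact}

This is Theorem 1.1 of (Carroy, Medini and M\"uller 2022), combined with the expansion theorem proved there, which identifies the non-self-dual classes of level at least $1$ with the classes $\bS_B(\Baire)$.

Give $3^\omega=\{0,1,2\}^\omega$ the product of discrete topologies, and put
\[
\widehat B=\{y\in3^\omega\mid\{n\mid\exists k\ y(\langle n,k\rangle)=1\}\in B\}.
\]
Clearly $\widehat B\in\bO_B(3^\omega)$. Writing open sets as countable unions of clopen sets shows that $\widehat B$ is hard for $\bO_B(\Baire)$. Hence $\widehat B\notin\bO_{\check B}(3^\omega)$.

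\begin{fact}[Louveau 1983; Louveau and Saint Raymond 1988]\label{f:uniform}
Let $X$ be standard Borel, let $E\subseteq X\times3^\omega$ be Borel, and let $B$ be an operation. The set $\{x\mid E_x\in\bO_B(3^\omega)\}$ is coanalytic. On each of its Borel subsets there is a Borel map $x\mapsto h_x$, into the Polish space of continuous maps $3^\omega\to3^\omega$, such that $E_x=h_x^{-1}(\widehat B)$.
\end{fact}

The cited theorem is effective; see also (Day, Greenberg, Harrison-Trainor and Turetsky 2022). It says that for a suitable real $z$ and every real $x$, a $\Delta^1_1(z,x)$ set in the class has a $\Delta^1_1(z,x)$ code as a member of the class. Such a set therefore has a $\Delta^1_1(z,x)$ reduction to $\widehat B$. The form above follows by restricted quantification and $\Delta^1_1$ selection (Moschovakis 2009, \S4D).

\section{Wadge Hardness and Coloured Chains}\label{s:chains}

\subsection{Words and Their Chains}

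The following sum is a version of Wadge's addition of sets; compare (Duparc 2001).

\begin{definition}\label{def:sum}
\begin{enumerate}
\item Let $\theta<\omega_1$. A \emph{level function} on $X$ is a map $\tau:X\to\theta$ such that every set $\{\tau\leq\beta\}$ is open. The \emph{sum} $\sum_{\beta<\theta}\bGam_\beta$ consists of the sets $A$ admitting a level function $\tau$ such that $A$ is in $\bGam_\beta$ on $\tau^{-1}(\beta)$ for all $\beta$. We write $\bGam\cdot\theta$ for the sum of $\theta$ copies of $\bGam$.
\item A \emph{word} is a sequence $w=(B_\beta)_{\beta<\theta}$ of operations, its \emph{letters}, with $\theta<\omega_1$. We put $\bS_w=\sum_{\beta<\theta}\bS_{B_\beta}$ and $\check w=(\check B_\beta)_{\beta<\theta}$.
\item A Borel Wadge class is \emph{linear} if it is $\bS_w(\Baire)$ for a word $w$ of successor length.
\end{enumerate}
\end{definition}

Sums are associative and monotone, and they preserve closure under continuous preimages. By gluing, a sum of classes included in $\bS_B$ is included in $\bS_B$. If $w$ has successor length and $Y\subseteq X$, every set in $\bS_w(Y)$ is the trace of a set in $\bS_w(X)$: extend the open sets and the $\bSig^0_2$ sets that define it.

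Let $L$ be $3^\omega$ with the lexicographic order and the \emph{Scott} topology, and let $\bot,\top$ be its endpoints. We keep the notation $3^\omega$ for the product topology. The compact elements of $L$ are the sequences that are eventually $0$. An increasing map $g$ from $L$ to a dcpo is continuous if and only if $g(x)=\sup_{y<x}g(y)$ for every non-compact $x$. In particular, an increasing continuous map $3^\omega\to3^\omega$ is continuous $L\to L$.

Let $r\oplus y$ be the sequence with $r$ at the even places and $y$ at the odd places. For $E\subseteq3^\omega$, let $E^r=\{y\mid r\oplus y\in E\}$. We colour $L$ with the set
\[
C_B=\{r\oplus y\mid r\in3^\omega,\ y\in\widehat B\}.
\]
Each set $\{x\mid x(j)=1\}$ is a finite union of differences of rays. So $C_B\in\bS_B(L)$, and of course $C_B\in\bO_B(3^\omega)$.

\begin{definition}\label{def:chain}
Let $H\subseteq Q$ and let $w=(B_\beta)_{\beta<\theta}$ be a word. An \emph{$H$-chain of type $w$} is a family of continuous maps $g_\beta:L\to Q$ such that
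\begin{itemize}
\item $g_\beta^{-1}(H)=C_{B_\beta}$ for all $\beta<\theta$, and
\item $g_\gamma(\top)\sqsubseteq g_\beta(\bot)$ for all $\beta<\gamma<\theta$.
\end{itemize}
\end{definition}

Suppose $\theta$ is a successor. Let $L_w$ be $\theta\times L$, where $(\beta,x)\leq(\gamma,y)$ if $\beta>\gamma$, or $\beta=\gamma$ and $x\leq y$. Put $C_w=\bigcup_\beta\{\beta\}\times C_{B_\beta}$. The supremum of a nonempty subset of $L_w$ lies in the highest copy of $L$ that it meets. It follows that $L_w$ is a complete $\omega$-algebraic chain and that $C_w\in\bS_w(L_w)$. It also follows that an $H$-chain of type $w$ is just a continuous map $g:L_w\to Q$ with $g^{-1}(H)=C_w$.

\subsection{Hardness for Linear Classes}

\begin{theorem}\label{thm:words}
Let $w$ be a word of successor length, $Q$ any space and $H\subseteq Q$. The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $H$ is hard for $\bS_w(P)$ for every space $P$.
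\item[$(ii)$] $H$ is hard for $\bS_w(\PN)$.
\item[$(iii)$] $H$ is hard for $\bS_w(P)$ for some dcpo $P$ containing a chain of order type $\Q$.
\item[$(iv)$] There is an $H$-chain of type $w$.
\end{enumerate}
They remain equivalent if the reductions and the map $L_w\to Q$ are required to be one-to-one, with $P$ second countable and $T_0$ in $(i)$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)\Rightarrow(iii)$ is clear.

$(iii)\Rightarrow(iv)$. Let $K$ be the countable set of compact elements of $L_w$. Choose a strictly increasing map $j$ from $K\times\{0,1\}$, ordered lexicographically, into $P$. The map $e(x)=\sup\{j(k,1)\mid k\in K,\ k\leq x\}$ is continuous. If $x<y$, pick $k\in K$ with $x<k\leq y$; then $e(x)\sqsubseteq j(k,0)\sqsubset j(k,1)\sqsubseteq e(y)$. So the ray above $x$ is the preimage of the open set $\{p\mid p\not\sqsubseteq e(x)\}$, and $e$ is a topological embedding. Hence $C_w=e^{-1}(A)$ for some $A\in\bS_w(P)$. Compose $e$ with a reduction of $A$ to $H$.

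$(iv)\Rightarrow(i)$. It suffices to reduce any $A\in\bS_w(P)$ to $C_w$. Let $\tau$ be a level function for $A$, and fix $\beta$. On $P_\beta=\tau^{-1}(\beta)$, the set $A$ is $B_\beta$ applied to sets $\bigcup_k(U_{n,k}\setminus V_{n,k})$, where $V_{n,k}\subseteq U_{n,k}$ are open in $P_\beta$. For $z\in P_\beta$, let $y_z(\langle n,k\rangle)$ be $0$ if $z\notin U_{n,k}$, $1$ if $z\in U_{n,k}\setminus V_{n,k}$, and $2$ if $z\in V_{n,k}$. Fix any $r\in3^\omega$ and put $\varphi_\beta(z)=r\oplus y_z$. Then $z\in A$ if and only if $\varphi_\beta(z)\in C_{B_\beta}$.

Each digit of $\varphi_\beta(z)$ is lower semicontinuous in $z$. Suppose $\varphi_\beta(z)>x$, with first difference at place $m$. On a neighbourhood of $z$, the digits of $\varphi_\beta$ up to place $m$ are at least those of $\varphi_\beta(z)$, so $\varphi_\beta>x$ there. Thus $\varphi_\beta:P_\beta\to L$ is continuous. Put $\Phi(z)=(\tau(z),\varphi_{\tau(z)}(z))$. The set $\{\Phi>(\beta,x)\}$ is the union of $\{\tau<\beta\}$ and a relatively open subset of $P_\beta$, so it is open. Hence $\Phi$ is a continuous reduction of $A$ to $C_w$.

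For the one-to-one version, replace $r$ by the sequence whose $m$-th digit is $1$ if $z$ lies in the $m$-th basic open set of $P$, and $0$ otherwise.
\end{proof}

\begin{remark}
The class $\bD_\alpha$ is $\bS_w$ for a word of length $\alpha+1$ with alternating trivial letters. For such a word the maps $g_\beta$ can be taken constant, and $(iv)$ asks for an alternating decreasing chain. So the equivalence of $(i)$, $(ii)$ and $(iv)$ extends that of Becher and Grigorieff. One-letter words cover all $\bSig^0_\xi$ and $\bD_\alpha(\bSig^0_\xi)$ with $\xi\geq2$, and their duals.
\end{remark}

We next check that $\bS_w(P)$ agrees with the extension defined in \S\ref{s:prelim}. The argument is the section method of Saint Raymond (1976). Closely related preservation theorems are in (de Brecht 2013) and (Selivanov 2022).

\begin{proposition}\label{p:transfer}
If $w$ has successor length and $\bGam=\bS_w(\Baire)$, then $\bGam(P)=\bS_w(P)$ for every quasi-Polish space $P$.
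\end{proposition}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $A\in\bGam(P)$, with $P\neq\emptyset$. The $G_\delta$ set $Y=\delta^{-1}(P)$ is homeomorphic to a retract of $\Baire$, so $\delta^{-1}(A)\in\bS_w(Y)$. Hence there are an increasing open cover $(V_\beta)$ of $\Baire$ and $\bSig^0_2$ sets $S_{\beta,n}\subseteq\Baire$ such that
\[
\delta(p)\in A\iff\{n\mid p\in S_{\beta,n}\}\in B_\beta
\qquad\text{for }p\in Y\cap V_\beta\setminus\textstyle\bigcup_{\gamma<\beta}V_\gamma .
\]
Since $\delta$ is open, $\tau(x)=\min\{\beta\mid x\in\delta(V_\beta)\}$ is a level function on $\PN$. Fix $\beta$. It suffices to find $s:\delta(V_\beta)\to V_\beta$ such that $\delta(s(x))=x$ and every $s^{-1}(S_{\beta,n})$ is $\bSig^0_2$. Indeed, the displayed equivalence then applies to $p=s(x)$ whenever $x\in P$ and $\tau(x)=\beta$.

Choose closed sets $F_0,F_1,\dots$ such that each $S_{\beta,n}$ is a union of some of them, and enumerate the finite sequences. Given $x$, let $t_0$ be the first sequence with $[t_0]\subseteq V_\beta$ and $\delta(t_0)\subseteq x$. At step $m$, let $t$ be the first extension of $t_m$ with $\delta(t)\subseteq x$ and $[t]\cap F_m=\emptyset$. If there is none, call the step \emph{idle} and let $t=t_m$. Obtain $t_{m+1}$ from $t$ by appending $m+1$ if $m\in x$, and $0$ otherwise.

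Put $s(x)=\bigcup_mt_m$. Then $\delta(s(x))=x$, and $s(x)\in F_m$ if and only if step $m$ is idle. By induction on $m$, the set of $x$ for which $t_m$ has a given value is $\bSig^0_2$. Given that value, being idle is a closed condition on $x$. So $s^{-1}(F_m)$ is $\bSig^0_2$.
\end{proof}

\begin{corollary}\label{cor:complete}
If $\bGam$ is linear, then $\bGam(\PN)$ has a complete set.
\end{corollary}

\begin{proof}
The proof of $(iii)\Rightarrow(iv)$ gives $A\in\bS_w(\PN)$ with an $A$-chain of type $w$. Apply $(iv)\Rightarrow(ii)$ and Proposition~\ref{p:transfer}.
\end{proof}

\subsection{The Class $\bSig^0_2$}

Let $T$ be the set of finite sequences $s$ over $\{0,1,2\}$ whose last digit is at an odd place and is the only digit $1$ of $s$ at an odd place. Places are numbered from $0$, so these sequences have even length. The cylinders $[s]$, $s\in T$, are pairwise disjoint intervals of $L$, which orders $T$ linearly. Let $F$ be the complement of their union.

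The next criterion is an order-theoretic analogue of Hurewicz's theorem.

\begin{corollary}\label{cor:sigma2}
A subset $H$ of a dcpo is hard for $\bSig^0_2(\PN)$ if and only if there is a strictly increasing family $(h_q)_{q\in\Q}$ in $H$ such that $\sup_{q<t}h_q\notin H$ for every $t\in\R$.
\end{corollary}

\begin{proof}
In the dcpo of nonempty initial segments of $\Q$, the segments with a largest element form a $\bSig^0_2$ set. If $H$ is hard, Theorem~\ref{thm:words} gives a reduction of this set to $H$. Let $h_q$ be the image of $(-\infty,q]$. The suprema in question lie outside $H$ by continuity, and this forces the family to be strictly increasing.

Conversely, let $B=\PN\setminus\{\emptyset\}$, so that $\bS_B=\bSig^0_2$ and $C_B=L\setminus F$. The map $\iota(x)=\sum_jx(j)4^{-j}$ is strictly increasing. Put $g(x)=h_{\iota(s0^\omega)}$ if $x\in[s]$ with $s\in T$, and $g(x)=\sup_{q<\iota(x)}h_q$ if $x\in F$. This map is increasing and $g^{-1}(H)=C_B$. It is constant on each $[s]$. A non-compact $x\in F$ is the supremum of its truncations padded with zeros; these lie in $F$, and their values under $\iota$ tend to $\iota(x)$. So $g$ is continuous.
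\end{proof}

\section{A Wadge Lemma for Chains}\label{s:lemma}

The following proof combines Wadge's game with Davis's perfect set game. Games that build order-preserving maps also appear in (Louveau and Saint Raymond 1990).

\begin{lemma}\label{l:game}
Let $C,E\subseteq3^\omega$ be Borel. At least one of the following holds.
\begin{enumerate}
\item There is a strictly increasing continuous $f:3^\omega\to3^\omega$ with $f^{-1}(E)=C$.
\item There are a countable set $D$ and a continuous $h:3^\omega\setminus D\to3^\omega$ such that $p\in E\iff h(p)\notin C$ for all $p\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0$ be the empty sequence. In round $m$, player II plays three pairwise incompatible finite extensions $s_0<s_1<s_2$ of $t_m$. Player I picks $x(m)\in\{0,1,2\}$, and $t_{m+1}=s_{x(m)}$. With $p=\bigcup_mt_m$, player II wins if $p\in E\iff x\in C$. This game is Borel, hence determined. A winning strategy for II gives item 1, with $f(x)=p$.

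Suppose I has a winning strategy. Consider a position consistent with it, ending in $t_m$. Say that $p\in[t_m]$ is \emph{rejected} there if no move of II is answered by a prefix of $p$. At most two points are rejected at a given position, since three distinct points have prefixes forming a legal move. So the set $D$ of all rejected points is countable.

Given $p\notin D$, let II always play the first move, in a fixed enumeration, that is answered by a prefix of $p$. Let $h(p)$ be the resulting sequence $x$. Each digit of $h(p)$ is determined by a finite prefix of $p$, so $h$ is continuous. Since I wins this run, item 2 holds.
\end{proof}

\begin{theorem}\label{thm:wadge}
Let $H$ be a Borel subset of a space $Q$, and let $B$ be an operation. The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $H$ is hard for $\bS_B(\PN)$.
\item[$(ii)$] There is a continuous $g:L\to Q$ such that $g^{-1}(H)$ is in $\bO_{\check B}$ on no cocountable subset of $3^\omega$.
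\end{enumerate}
If $g$ is as in $(ii)$, there is an $H$-chain of type $(B)$ with values in $g(L)$.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. Take $g$ with $g^{-1}(H)=C_B$. A countable set misses $r\oplus3^\omega$ for some $r$, and $(C_B)^r=\widehat B\notin\bO_{\check B}(3^\omega)$.

$(ii)\Rightarrow(i)$. Apply Lemma~\ref{l:game} to $C=C_B$ and $E=g^{-1}(H)$. Item 2 would put $E$ in $\bO_{\check B}$ on $3^\omega\setminus D$. So item 1 holds, and $g\circ f$ is an $H$-chain of type $(B)$.
\end{proof}

\begin{corollary}\label{cor:borel}
Let $H$ be a Borel subset of a quasi-Polish space $Q$.
\begin{enumerate}
\item For $4\leq\xi<\omega_1$, $H$ is hard for $\bSig^0_\xi(\PN)$ if and only if $H\cap M\notin\bPi^0_\xi(M)$ for some chain $M\subseteq Q$.
\item $H$ is hard for $\bSig^0_3(\PN)$ if and only if there is a chain $M\subseteq Q$ such that $H$ is in $\bPi^0_3$ on no cocountable subset of $M$.
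\end{enumerate}
\end{corollary}

\begin{proof}
Let $\bS_B=\bSig^0_\xi$ with $\xi\geq3$. Suppose first that $H$ is not hard, and let $M$ be a chain. Let $c(m)\in3^\omega$ be the characteristic function of $m\in M$. The map $c$ is strictly increasing, and preimages of open subsets of $3^\omega$ under it are $\bSig^0_2$. For $a\in M$, define a continuous map $g:L\to Q$ by
\[
g(x)=a\cup\bigcup\{m\in M\mid c(m)<x\}.
\]
Let $M_a=\{m\in M\mid m\supsetneq a\}$. For $m\in M_a$ we have $g(c(m))=m$, unless $m$ is the least member of $M$ containing some integer. There are only countably many such $m$. By Theorem~\ref{thm:wadge}, $H$ is therefore in $\bS_{\check B}=\bPi^0_\xi$ on a cocountable subset of $M_a$.

The sets $M_a$ are open in $M$, and countably many of them cover all of $M$ except its least element, if it has one. By gluing, $H$ is in $\bPi^0_\xi$ on a cocountable subset of $M$. Singletons are $\bPi^0_2$, so countable sets are $\bSig^0_3$. Hence $H\cap M\in\bPi^0_\xi(M)$ if $\xi\geq4$.

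Conversely, let $g$ be an $H$-chain of type $(B)$, and put $M=g(L)$. Then $H\cap M$ is hard for $\bSig^0_\xi(\Baire)$, so it is not $\bPi^0_\xi$. For $\xi=3$ take $B=\{X\mid\exists i\,\forall j\ \langle i,j\rangle\notin X\}$. Then $C_B$ is dense and codense in $3^\omega$. The fibres of $g$ are intervals on which the colour is constant, so they have at most two points. Given a countable $D\subseteq M$, choose $r$ such that $r\oplus3^\omega$ misses $g^{-1}(D)$. With this $r$, the proof of Theorem~\ref{thm:words} reduces every $\bSig^0_3(\Baire)$ set to $H\cap M\setminus D$ in the space $M\setminus D$.
\end{proof}

\begin{example}
Item 1 is false for $\xi=2$ and for $\xi=3$. In the chain $\omega+1$, the set $\omega$ is not $\bPi^0_2$, since it is not closed under increasing suprema. It is not $\bSig^0_2$-hard, by Corollary~\ref{cor:sigma2}.

Next let $H\subseteq L$ be a countable set of non-compact elements, dense in $3^\omega$. By item 2 it is not $\bSig^0_3$-hard. A $\bSig^0_2(L)$ set containing $H$ contains an interval $(x,h)$ with $x<h$ for each $h\in H$, so it has dense interior in $3^\omega$. Hence every $\bPi^0_3(L)$ set containing $H$ is comeager, and $H\notin\bPi^0_3(L)$.
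\end{example}

\section{Boundedness}\label{s:bounded}

In this section $Q$ is quasi-Polish and $H\subseteq Q$ is Borel. Continuous maps $L\to Q$ correspond bijectively to increasing maps from the countable set of compact elements of $L$ into $Q$. They thus form a standard Borel space $\mathcal G$, and evaluation is Borel. For $g\in\mathcal G$ and $r\in3^\omega$, put $E(g,r)=(g^{-1}(H))^r$.

Let $R_B$ be the set of pairs $(a,b)\in Q^2$ for which some $H$-chain $g$ of type $(B)$ satisfies $a\subseteq g(\bot)$ and $g(\top)\subseteq b$. As written, this is only a $\bSig^1_2$ condition.

\begin{lemma}\label{l:analytic}
If $E(g,r)\notin\bO_{\check B}(3^\omega)$ for uncountably many $r$, there is an $H$-chain of type $(B)$ with values in $g(L)$. The relation $R_B$ is analytic.
\end{lemma}

\begin{proof}
A countable set meets only countably many of the sets $r\oplus3^\omega$, so the first claim follows from Theorem~\ref{thm:wadge}. If $g$ is itself an $H$-chain of type $(B)$, then $E(g,r)=\widehat B$ for all $r$. Thus $(a,b)\in R_B$ if and only if there is $g\in\mathcal G$ with $a\subseteq g(\bot)$, $g(\top)\subseteq b$, and $E(g,r)\notin\bO_{\check B}(3^\omega)$ for uncountably many $r$. This is analytic by Facts~\ref{f:uniform} and~\ref{f:analytic}.
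\end{proof}

Let $(R_n)_{n\in\N}$ be relations on $Q$ contained in $\subseteq$. Let $I$ be a linear order with a labelling $\ell:I\to\N$. A \emph{realization} of $I$ is a family of pairs $(a_i,b_i)\in R_{\ell(i)}$ such that $b_i\subseteq a_j$ whenever $i<j$. Fix a map $\varepsilon:\N\to\N$ taking each value infinitely often.

\begin{lemma}\label{l:orders}
Suppose the $R_n$ are analytic, and the reverse of every countable ordinal has a realization for every labelling. Then every countable labelled linear order has a realization.
\end{lemma}

\begin{proof}
We may assume $I=\{i_0,i_1,\dots\}$ is infinite. The realizations of the sets $\{i_j\mid j<k\}$, for $k\in\N$, form an analytic tree under extension. An infinite branch realizes $I$. By Fact~\ref{f:analytic} it suffices to show that, if the tree is well-founded, its root has rank at least $\alpha$ for every $\alpha<\omega_1$.

Label $\omega^{1+\alpha}$ by giving $\lambda+m$ the label $\varepsilon(m)$, for $\lambda$ zero or a limit. Fix a realization of the reverse order. Every order-reversing, label-preserving map $\{i_j\mid j<k\}\to\omega^{1+\alpha}$ then gives a node of the tree. Call such a map \emph{$\beta$-spaced} if each of the $k+1$ intervals into which its range cuts $\omega^{1+\alpha}$ has order type at least $\omega^{1+\beta}$.

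If $\gamma<\beta$, a $\beta$-spaced map has a $\gamma$-spaced extension to $i_k$. Indeed, the interval where $i_k$ must go begins with three blocks of type $\omega^{1+\gamma}$, and every label occurs among the first $\omega$ points of the second block. By induction, $\beta$-spaced maps give nodes of rank at least $\beta$. The empty map is $\alpha$-spaced.
\end{proof}

A set $W\subseteq Q$ is \emph{convex} if it contains every point of $Q$ lying between two of its points.

\begin{theorem}\label{thm:bounded}
Let $B$ be a nontrivial operation, and let $W\subseteq Q$ be analytic and convex. Suppose that for every word $v$ of successor length whose letters are all $\prec B$, there is an $H$-chain of type $v$ in $W$. Then there is an $H$-chain of type $(B)$ or $(\check B)$ in $W$.
\end{theorem}

\begin{proof}
Suppose not. The set $G$ of maps $g\in\mathcal G$ with $g(\bot),g(\top)\in W$ is analytic, and its members take all their values in $W$.

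\emph{Step 1: a countable bound.} By Fact~\ref{f:uniform}, the set
\[
Z_0=\{(g,r)\mid E(g,r)\in\bO_B(3^\omega)\cap\bO_{\check B}(3^\omega)\}
\]
is coanalytic. By Lemma~\ref{l:analytic}, applied to $B$ and to $\check B$, the analytic set $(G\times3^\omega)\setminus Z_0$ has countable sections. So it lies in a Borel set $Z_1$ with countable sections. By the separation theorem, there is a Borel set $Z$ with $(G\times3^\omega)\setminus Z_1\subseteq Z\subseteq Z_0$.

Fact~\ref{f:uniform} gives two Borel maps on $Z$, assigning to each $z$ reductions of $E(z)$ to $\widehat B$ and to its complement. Give $Z$ a zero-dimensional Polish topology making both maps continuous. Then $\{(z,y)\mid y\in E(z)\}$ is in $\bO_B\cap\bO_{\check B}$ on $Z\times3^\omega$. Apply Fact~\ref{f:wadge}(2) and take a countable subcover. We obtain operations $B_n\prec B$, $n\in\N$, such that every point has a neighbourhood on which this set is in some $\bO_{\check B_n}$. Every $g\in G$ has $(g,r)\in Z$ for some $r$. Therefore:
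\begin{equation}\tag{$*$}
\text{for every $g\in G$ there are $r,n$ such that $E(g,r)$ is in $\bO_{\check B_n}$ on a neighbourhood of $0^\omega$.}
\end{equation}

\emph{Step 2: a map violating $(*)$.} The relations $R_{B_n}\cap W^2$ are analytic. By the hypothesis of the theorem, Lemma~\ref{l:orders} applies to them. Take the order $T$ of \S\ref{s:chains}, give each $s\in T$ of length $2m+2$ the label $\ell(s)=\varepsilon(m)$, and add two endpoints. A realization of this order provides $a,b\in W$ and $H$-chains $g_s$ of type $(B_{\ell(s)})$, for $s\in T$. These chains lie between $a$ and $b$, and $g_s(\top)\subseteq g_{s'}(\bot)$ when $s<s'$. Define
\[
g(sx)=g_s(x)\quad(s\in T,\ x\in L),\qquad
g(x)=a\cup\bigcup\{g_s(\top)\mid s\in T,\ s2^\omega<x\}\quad(x\in F).
\]
This is an increasing map into $Q$. For non-compact $x$ we have $g(x)=\bigcup_{y<x}g(y)$: by the continuity of $g_s$ if $x\in[s]$, and by the definition if $x\in F$. So $g$ is continuous, and $g\in G$ by convexity.

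Fix $r$ and $m$. For all $y$, the sequence $r\oplus(0^m1y)$ has the form $s(r'\oplus y)$, where $s\in T$ has length $2m+2$ and $r'$ is a tail of $r$. Hence
\[
0^m1y\in E(g,r)\iff y\in\widehat{B_{\varepsilon(m)}}.
\]
So $E(g,r)$ contains a copy of every $\widehat{B_n}$ in every neighbourhood of $0^\omega$. Since $\widehat{B_n}\notin\bO_{\check B_n}(3^\omega)$, this contradicts $(*)$.
\end{proof}

\begin{corollary}\label{cor:delta}
Let $2\leq\xi<\omega_1$. A Borel subset of a quasi-Polish space which is hard for $\bDel^0_\xi(\PN)$ is hard for $\bSig^0_\xi(\PN)$ or for $\bPi^0_\xi(\PN)$.
\end{corollary}

\begin{proof}
Let $\bS_B=\bSig^0_\xi$. If all letters of $v$ are $\prec B$, then $\bS_v\subseteq\bDel^0_\xi$ by Fact~\ref{f:elementary}. Apply Theorem~\ref{thm:words}, and Theorem~\ref{thm:bounded} with $W=Q$.
\end{proof}

\section{Wadge Hardness for All Borel Wadge Classes}\label{s:main}

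\subsection{A Normal Form}

In this subsection, classes are compared on all subspaces of $\Baire$. A non-self-dual Borel Wadge class is read on these subspaces as the corresponding $\bO_B$. Let $\loc(\bDel)$ consist of the sets that are in $\bDel$ on some neighbourhood of each point. For an operation $B$, put $\bLam_B=\loc(\bS_B\cup\bS_{\check B})$. Let $\alt_\theta$ be the alternating word $(B,\check B,B,\dots)$ of length $\theta$, with $B$ at limit places.

\begin{lemma}\label{l:alternating}
\begin{enumerate}
\item If $\lambda$ is zero or a limit, then $\bLam_B\cdot\lambda=\bS_{\alt_\lambda}$.
\item For $n\in\N$, the classes $\bLam_B\cdot n+\bS_B$ and $\bLam_B\cdot n+\bS_{\check B}$ are $\bS_{\alt_{n+1}}$ and $\bS_{\check\alt_{n+1}}$, in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
The word classes are included in the corresponding sums, since $\bS_B,\bS_{\check B}\subseteq\bLam_B$. Now let $A\in\bLam_B$, and let $V$ be the union of the open sets on which $A$ is in $\bS_B$. By gluing, $A$ is in $\bS_B$ on $V$ and in $\bS_{\check B}$ on its complement. So $\bLam_B\subseteq\bS_B+\bS_{\check B}$, and item 1 follows from $2\cdot\lambda=\lambda$. By symmetry,
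\[
\bLam_B+\bS_B\subseteq\bS_{\check B}+\bS_B+\bS_B\subseteq\bS_{\check B}+\bS_B,
\]
and dually. Item 2 follows by induction on $n$.
\end{proof}

\begin{proposition}\label{p:normal}
Every non-self-dual Borel Wadge class $\bGam$ is linear or has the form
\begin{equation}\tag{$\dagger$}
\bGam=(\bS_u+\bLam_B\cdot n+\bGam^*)(\Baire),
\end{equation}
where $u$ is a possibly empty word with $\bS_u=\bS_{\check u}$, $B$ is nontrivial, $1\leq n<\omega$, and $\bGam^*\subseteq\bS_B\cap\bS_{\check B}$ is a non-self-dual Wadge class.
\end{proposition}

\begin{proof}
We argue by induction on $\bGam$. The classes $\bS_B(\Baire)$ are linear, so let $\bGam=\mathrm{SD}_\eta(\bDel,\bGam^*)$ as in Fact~\ref{f:description}. Any family of open subsets of $\Baire$ is refined by a countable disjoint open family with the same union. Hence
\[
\bGam=(\loc(\bDel)\cdot\eta+\bGam^*)(\Baire).
\]
We have $\bGam^*\subseteq\bDel\subseteq\bGam$ with $\bDel$ self-dual, so $\bGam^*\subsetneq\bGam$ and the induction hypothesis applies to $\bGam^*$. The last summand lives on a closed set, which is empty or a retract of $\Baire$. So it may be replaced by its normal form. It follows that we are done whenever $\loc(\bDel)\cdot\eta=\bS_u$ for a word $u$; note that $\bS_u=\bS_{\check u}$ is then automatic.

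\emph{Case 1: none of the pairs $\bS_{B_k}\cup\bS_{\check B_k}$ equals $\bDel$.} By Fact~\ref{f:wadge}(1), $\bDel$ is the union of an increasing sequence of classes $\bS_{B'_k}$. We claim that $\loc(\bDel)=\sum_k\bS_{B'_k}$. A set in the sum is in $\bS_{B'_k}$ on $\{\tau\leq k\}$, by gluing. Conversely, given $A\in\loc(\bDel)$, let $\tau(x)$ be the least $k$ such that $A$ is in $\bS_{B'_k}$ on a neighbourhood of $x$, and glue. So $\loc(\bDel)\cdot\eta$ is the class of a word.

\emph{Case 2: $\bDel=\bS_B\cup\bS_{\check B}$.} Write $\eta=\lambda+n$, with $\lambda$ zero or a limit. By Lemma~\ref{l:alternating}(1),
\[
\bGam=(\bS_{\alt_\lambda}+\bLam_B\cdot n+\bGam^*)(\Baire).
\]
If $n=0$ we are done, as noted above. If $\bGam^*$ is $\bS_B$ or $\bS_{\check B}$, then $\bGam$ is linear by Lemma~\ref{l:alternating}(2). Otherwise $\bGam^*\subseteq\bS_B\cap\bS_{\check B}$ by Fact~\ref{f:wadge}(1). Then $B$ is nontrivial, and $(\dagger)$ holds.
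\end{proof}

\subsection{The Characterization}

\begin{theorem}\label{thm:main}
Let $\bGam$ be a non-self-dual Borel Wadge class. Then $\bGam(\PN)$ has a Wadge complete set if and only if $\bGam$ is linear, and this holds if and only if $\bGam$ is not of the form $(\dagger)$.
\begin{enumerate}
\item Suppose $\bGam$ is linear, say $\bGam=\bS_w(\Baire)$ with $w$ of successor length. For every space $Q$ and every $H\subseteq Q$, the following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $H$ is hard for $\bGam(P)$ for every quasi-Polish space $P$.
\item[$(ii)$] $H$ is hard for $\bGam(\PN)$.
\item[$(iii)$] $H\cap M$ is hard for $\bGam(\PN)$ for some chain $M\subseteq Q$.
\item[$(iv)$] There is an $H$-chain of type $w$.
\end{enumerate}
\item Suppose $\bGam$ has the form $(\dagger)$, and let $w=u\,\alt_{n+1}$. For every quasi-Polish space $Q$ and every Borel set $H\subseteq Q$, conditions $(i)$, $(ii)$ and $(iii)$ are equivalent to
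\begin{enumerate}
\item[$(iv')$] There is an $H$-chain of type $w$ or of type $\check w$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 follows from Theorem~\ref{thm:words} and Proposition~\ref{p:transfer}, since the range of an $H$-chain is a chain.

We prove item 2. On subspaces of $\Baire$ we have $\bS_{\check w}=\bS_{u\check\alt_{n+1}}$. As $\bGam^*\subseteq\bS_B\cap\bS_{\check B}$, Lemma~\ref{l:alternating}(2) gives
\begin{equation}\label{eq:inclusion}
\bGam\subseteq\bS_w(\Baire)\cap\bS_{\check w}(\Baire).
\end{equation}
So $(iv')$ implies $(i)$ and $(iii)$, by Theorem~\ref{thm:words} and Proposition~\ref{p:transfer}. Each of these implies $(ii)$.

$(ii)\Rightarrow(iv')$. Let $W$ be the set of $q\in Q$ such that
\begin{itemize}
\item there is an $H$-chain of type $u$ above $q$, and
\item there are $H$-chains of both types $\alt_n$ and $\check\alt_n$ below $q$.
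\end{itemize}
This set is convex. Each condition asserts the existence of countably many pairs, lying in given relations $R_{B'}$ and suitably ordered. So $W$ is analytic by Lemma~\ref{l:analytic}. We verify the hypothesis of Theorem~\ref{thm:bounded}.

Let $v$ be a word of successor length with all letters $\prec B$. Let $J$ be the ordered set consisting of a least element $0$, two incomparable copies of $L_{\alt_n}$ and $L_{\check\alt_n}$ above it, and a copy of $L_{uv}$ above both. This is an $\omega$-algebraic lattice. Its compact elements are $0$ and those of the three chains. We write $L_v$ for the lower part of $L_{uv}$. Let $A\subseteq J$ be the union of $C_{\alt_n}$, $C_{\check\alt_n}$ and $C_{uv}$, with the point $0$ added if $\emptyset\notin\bGam^*$. In the latter case $\Baire\in\bGam^*$.

We claim that $A\in\bGam(J)$. Let $f:\Baire\to J$ be continuous. On the open set $f^{-1}(L_{uv}\setminus L_v)$, the set $f^{-1}(A)$ is in $\bS_u$. On the closed set $f^{-1}(0)$ it is in $\bGam^*$. The remaining set $Y$ is covered by the two relatively open sets
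\[
Y^+=f^{-1}(L_{\alt_n}\cup L_v),\qquad Y^-=f^{-1}(L_{\check\alt_n}\cup L_v).
\]
On $Y^+$, the set $f^{-1}(A)$ is in $\bS_v+\bS_{\alt_n}$. By Fact~\ref{f:elementary}, $\bS_v\subseteq\bS_B\cap\bS_{\check B}$, so the first letter of $\alt_n$ absorbs $\bS_v$. Thus $f^{-1}(A)$ is in $\bS_{\alt_n}\subseteq\bLam_B\cdot n$ on $Y^+$. In the same way it is in $\bLam_B\cdot n$ on $Y^-$. Split $Y$ into two relatively clopen sets, contained in $Y^+$ and $Y^-$ respectively, and use the corresponding level function on each. Since membership in $\bLam_B$ is local, $f^{-1}(A)$ is in $\bLam_B\cdot n$ on $Y$. This proves the claim.

Since $J$ is a retract of $\PN$, condition $(ii)$ gives a continuous $h:J\to Q$ with $h^{-1}(H)=A$. Its restriction to $L_v$ is an $H$-chain of type $v$. The restrictions of $h$ to the other parts of $J$ show that this chain lies in $W$.

Theorem~\ref{thm:bounded} now gives an $H$-chain $g$ of type $(B)$ or $(\check B)$ in $W$. Put an $H$-chain of type $u$ above $g(\top)$. Below $g(\bot)$, put one of type $\check\alt_n$ in the first case and one of type $\alt_n$ in the second. The result has type $u\alt_{n+1}=w$ or $u\check\alt_{n+1}$. The latter word defines the same class on $\Baire$ as $\check w$, so Proposition~\ref{p:transfer} and Theorem~\ref{thm:words} then give a chain of type $\check w$. This proves item 2.

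It remains to prove the first assertion. Linear classes have complete sets by Corollary~\ref{cor:complete}. Suppose $\bGam$ has the form $(\dagger)$ and $A$ is complete for $\bGam(\PN)$. Then $A$ is Borel, so there is an $A$-chain of type $w$ or $\check w$; say $w$. Every set in $\bS_w(\Baire)$ then reduces to $A$, and so belongs to $\bGam$. By \eqref{eq:inclusion}, $\bGam=\bS_w(\Baire)\subseteq\bS_{\check w}(\Baire)=\check\bGam$. This is impossible, since $\bGam$ is not self-dual. Proposition~\ref{p:normal} concludes the proof.
\end{proof}

\begin{example}
Let $\bGam$ consist of the sets $(A_0\cap U_0)\cup(A_1\cap U_1)$, where $U_0,U_1\subseteq\Baire$ are disjoint open sets, $A_0\in\bSig^0_2$ and $A_1\in\bPi^0_2$. It has the form $(\dagger)$, with $u$ empty, $n=1$ and $\bGam^*=\{\emptyset\}$. So $\bGam(\PN)$ has no complete set, although it lies within $\bDel^0_3$. A Borel subset of $\PN$ is hard for it exactly when it has a $\bSig^0_2$-hard chain above a $\bPi^0_2$-hard chain, or the other way round.
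\end{example}

\subsection{Optimality of the Hypotheses}

Neither hypothesis in item 2 of Theorem~\ref{thm:main} can be dropped, for any of the classes concerned.

\begin{proposition}\label{p:sharp}
Let $\bGam$ be a non-self-dual Borel Wadge class that is not linear. The implication $(ii)\Rightarrow(iii)$ fails for an analytic subset and for a coanalytic subset of the quasi-Polish space $2^\omega\times\PN$. It also fails for a Borel subset of an algebraic domain with no countable basis.
\end{proposition}

\begin{proof}
The members of $\bGam(\PN)$ have bounded Borel rank in the Cantor topology. So they are all sections of a single Borel set $U\subseteq2^\omega\times\PN$. Let $\bGam=\bO_{B_0}(\Baire)$. By Remark~\ref{rk:selfdual}, $U_r\in\bGam(\PN)$ if and only if $\widehat{U_r}\in\bO_{B_0}(3^\omega)$. By Fact~\ref{f:uniform}, the set $X$ of such $r$ is coanalytic. Consider
\[
H_0=U\cap(X\times\PN),\qquad H_1=U\cup((2^\omega\setminus X)\times\PN).
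\]
The first set is coanalytic and the second is analytic. Since $\bGam(\PN)$ contains $\emptyset$ and $\PN$, the sections of each of them are exactly the members of $\bGam(\PN)$. So both are hard for this class. A chain lies in a single fibre $\{r\}\times\PN$. If the trace on a chain were hard, the corresponding section would be complete, contrary to Theorem~\ref{thm:main}.

For the last claim, take the disjoint sum of copies of $\PN$ indexed by $\bGam(\PN)$, and let $H$ equal $A$ on the copy indexed by $A$. By \eqref{eq:inclusion} and Proposition~\ref{p:transfer}, $H$ is in $\bS_w$ and its pieces have bounded Borel rank, so $H$ is Borel. The same argument applies.
\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Becher, V. and Grigorieff, S. (2015) Wadge hardness in Scott spaces and its effectivization. \emph{Mathematical Structures in Computer Science} 25(7). arXiv:1311.0331.

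Carroy, R., Medini, A. and M\"uller, S. (2022) Constructing Wadge classes. \emph{Bulletin of Symbolic Logic} 28. arXiv:1907.07612.

Day, A., Greenberg, N., Harrison-Trainor, M. and Turetsky, D. (2022) An effective classification of Borel Wadge classes. arXiv:2211.07961.

de Brecht, M. (2013) Quasi-Polish spaces. \emph{Annals of Pure and Applied Logic} 164, 356--381.

Duparc, J. (2001) Wadge hierarchy and Veblen hierarchy, part I. \emph{Journal of Symbolic Logic} 66.

Duparc, J. and Vuilleumier, L. (2020) The Wadge order on the Scott domain is not a well-quasi-order. \emph{Journal of Symbolic Logic} 85. arXiv:1902.09419.

Kechris, A. S. (1995) \emph{Classical Descriptive Set Theory}. Springer.

Louveau, A. (1983) Some results in the Wadge hierarchy of Borel sets. In \emph{Cabal Seminar 79--81}, Lecture Notes in Mathematics 1019. Springer.

Louveau, A. and Saint Raymond, J. (1988) The strength of Borel Wadge determinacy. In \emph{Cabal Seminar 81--85}, Lecture Notes in Mathematics 1333. Springer.

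Louveau, A. and Saint Raymond, J. (1990) On the quasi-ordering of Borel linear orders under embeddability. \emph{Journal of Symbolic Logic} 55.

Moschovakis, Y. N. (2009) \emph{Descriptive Set Theory}, second edition. American Mathematical Society.

Pequignot, Y. (2015) A Wadge hierarchy for second countable spaces. \emph{Archive for Mathematical Logic} 54.

Saint Raymond, J. (1976) Fonctions bor\'eliennes sur un quotient. \emph{Bulletin des Sciences Math\'ematiques} 100.

Scott, D. (1976) Data types as lattices. \emph{SIAM Journal on Computing} 5.

Selivanov, V. (2005) Hierarchies in $\varphi$-spaces and applications. \emph{Mathematical Logic Quarterly} 51.

Selivanov, V. (2022) A $Q$-Wadge hierarchy in quasi-Polish spaces. \emph{Journal of Symbolic Logic} 87. arXiv:1911.02758.

Wadge, W. W. (1984) \emph{Reducibility and Determinateness on the Baire Space}. Ph.D. thesis, University of California, Berkeley.

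\endgroup
\end{document}
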